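\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sV}{\mathcal V}
\newcommand{\sC}{\mathcal C}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gj}{\mathfrak j}
\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\Prym}{\mathbf{Prym}}
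\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Est}{E_{\mathrm{st}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Split}{Split}

\title[Mirror symmetries for parabolic Hitchin systems]{Deformation of residues and mirror symmetries for parabolic Hitchin systems of types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Strominger--Yau--Zaslow and topological mirror symmetries of Wang--Wen--Wen for parabolic Hitchin systems of types B and C. We let the residue of the Higgs field move in the center of the Levi subalgebra. For a generic residue the duality is that of the Prym variety of a smooth double cover. It passes to nilpotent residues because rational maps to abelian schemes extend. No classification of residually nilpotent local Higgs bundles is needed. The topological statement is proved for stringy $E$-functions, for arbitrary weights, and under a weaker coprimality condition.
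\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Hausel and Thaddeus \cite{HT03} showed that the Hitchin systems of $\SL_n$ and $\PGL_n$ are mirror partners in the sense of Strominger--Yau--Zaslow (SYZ), and conjectured that their stringy Hodge numbers agree. Duality of generic fibers was established for $\SO_{2n+1}$ and $\Sp_{2n}$ by Hitchin \cite{Hit07}, and in general by Donagi and Pantev \cite{DP12}. Groechenig, Wyss and Ziegler \cite{GWZ20a} proved the conjecture by $p$-adic integration. The work of Gukov and Witten \cite{GW08} suggests parabolic versions, which in type A are proved in \cite{SWW22,She24}.

The parabolic case of types B and C is due to Wang, Wen and Wen \cite{WWW24}. Here the spectral curves are singular over the marked point, and the residues on the two sides have different Jordan types. Their proof classifies local Higgs bundles with nilpotent residue, compares the two types through Springer duality and Lusztig's canonical quotient, describes the fibers as towers of double covers of a Prym variety, and computes Weil pairings. We show that the two mirror symmetry theorems can be proved without any of these steps.

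\subsection{Main results}
Let $\Sigma$ be a smooth projective complex curve of genus $g\ge1$ with a marked point $x$. Let $P_C<\Sp_{2n}$ and $P_B<\SO_{2n+1}$ be dual parabolic subgroups. Their Levi subgroups are
\[
\GL_{p_1}\times\dots\times\GL_{p_k}\times\Sp_q
\qquad\text{and}\qquad
\GL_{p_1}\times\dots\times\GL_{p_k}\times\SO_{q+1},
\]
and the blocks $p_i$ may be ordered differently in the two flags. If $g=1$ we assume $k\ge1$, since otherwise a general Hitchin fiber has no stable point.

Fix parabolic weights on each side. Let $\Higgs_{P_C}$ and $\Higgs_{P_B}$ be the moduli spaces of stable strongly parabolic Higgs bundles. They have a common Hitchin base $\bH$. We shall see that the first is connected and that the second has two components $\Higgs_{P_B}^{\pm}$. Let $\alpha_C$ be the $\mu_2$-gerbe of liftings of the universal $\mathrm{PSp}_{2n}$-bundle, and let $\alpha_B$ be the trivial gerbe. The open set $\bH^{\KL}\subset\bH$ of \cite{WWW24} is recalled in \S\ref{ss:KL}, and the torsor $\Split'$ in \S\ref{ss:duality}.

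\begin{mainthm}[SYZ mirror symmetry; cf.\ {\cite[Theorem 2]{WWW24}}]\label{thm:SYZ}
Over a dense open subset $\bH^\circ\subset\bH$ containing $\bH^{\KL}$, the following hold.
\begin{enumerate}
\item $\Higgs_{P_C}$ and $\Higgs_{P_B}^+$ are trivial torsors under dual abelian schemes.
\item $\Split'(\Higgs_{P_C},\alpha_C)\cong\Higgs_{P_B}^-$.
\item $\Split'(\Higgs_{P_B}^{\pm},\alpha_B)\cong\Higgs_{P_C}$.
\end{enumerate}
\end{mainthm}

As in \cite{WWW24}, the sign $+$ marks a component carrying a section. If both components carry one, the statement is symmetric in the signs.

Let $X_C$ and $X_B^\pm$ be the normalizations of the closures of $\Higgs_{P_C}$ and $\Higgs_{P_B}^\pm$ in the moduli spaces of semistable objects. They have Gorenstein canonical singularities (Proposition \ref{prop:CY}), so Batyrev's stringy $E$-function $\Est$ is defined for them.

\begin{mainthm}[Topological mirror symmetry; cf.\ {\cite[Theorem 3]{WWW24}}]\label{thm:TMS}
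For every dual pair and all weights,
\[
\Est(X_C;u,v)=\Est(X_B^+;u,v).
\]
If some $p_i$ is odd, this also equals $\Est(X_B^-;u,v)$. In that case $\alpha_C$ has trivial Brauer class, and twisting by it does not change the orbifold $E$-polynomial of $\Higgs_{P_C}$.
\end{mainthm}

Condition 1 of \cite{WWW24} requires $\gcd(p_1,\dots,p_k,2q)=1$, so it forces some $p_i$ to be odd. When semistability and stability coincide, our spaces are the moduli spaces of stable objects themselves. Their stringy $E$-functions are then the orbifold $E$-polynomials, by the McKay correspondence for orbifolds without reflections \cite{Yas06}. Theorem \ref{thm:TMS} thus becomes
\begin{equation}\label{eq:TMS}
\Est^{\alpha_C}(\Higgs_{P_C})=\Est(\Higgs_{P_C})=\Est(\Higgs_{P_B}^-)=\Est(\Higgs_{P_B}^+).
\end{equation}

\begin{remark}
In \cite[\S7]{WWW24}, Condition 1 is taken to ensure that semistability equals stability for generic weights and that $\Higgs_{P_C}$ is smooth. Accordingly, $E$ is written there for $\Est$ in type C. Whenever these two properties hold, \eqref{eq:TMS} is exactly their theorem.

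With the usual self-dual weights, however, both can fail under Condition 1. For $(p_1;q)=(1;2)$, the orthogonal sum of a stable parabolic object of rank two and $\sO\oplus\sO$, with zero Higgs field and trivial flag, is strictly semistable for all weights. For a Borel subgroup and $n\ge2$, an orthogonal sum of $n$ stable objects of rank two is stable with automorphism group $\mu_2^n$. So there are twisted sectors in type C as well, and $E\neq \Est$. This is why we use $\Est$ on both sides and keep the semistable points. We make no claim about the stable locus alone when its Hitchin map is not proper.
\end{remark}

\subsection{Idea of proof}
A strongly parabolic Higgs field has its residue in the nilradical $\gn$. We allow the residue to lie in $\zeta+\gn$, with $\zeta$ central in the Levi subalgebra. The two enlarged systems have a common smooth base $\bA$, in which $\bH$ is the locus $\zeta=0$. The proof has three steps.
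\begin{enumerate}
\item Over the generic point of $\bA$ the residue is semisimple, and blowing up its eigenvalues resolves the spectral curve. The fibers, their duality and their rational points are found as in the non-parabolic case.
\item Both Hitchin maps are smooth along $\bH^{\KL}$. This follows from a formula for their differentials and one genus computation.
\item Isomorphisms and sections of torsors under abelian schemes extend from the generic point of a smooth base. So step (1) gives Theorem \ref{thm:SYZ}.
\end{enumerate}
The formula in step (2) is the same in both types. It therefore also matches the two volume forms, and Theorem \ref{thm:TMS} follows by $p$-adic integration on resolutions.

Several ingredients are borrowed. The parameter $\zeta$ appears in \cite{GW08}. Spectral curves on blown-up surfaces are used in \cite{DDP18}, and in type A the family of Hitchin bases over the space of eigenvalues is studied by Lee and Lee \cite{LL25}. Step (1) adapts \cite{Hit07}, in the language of \cite{DG02}, together with the Hitchin section \cite{Hit92} and the gerbe argument of \cite[\S3]{HT03}. Volume forms are also compared through the differential of the Hitchin map in \cite[\S7.3]{WWW24}. The integration argument is that of \cite{GWZ20a,GWZ20b}, combined with \cite{Ito04}. For stringy $E$-functions of abstract Hitchin systems with gerbes, see \cite{GS26}.

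We use no result of \cite{WWW24}. Its Theorems 1 and 4, on special orbits and on Lusztig's quotient, are not reproved here.

\subsection{Plan of the paper}
Section \ref{sec:family} constructs the enlarged systems and computes the differential of the Hitchin map. Section \ref{sec:generic} describes their generic fibers. Theorem \ref{thm:SYZ} is proved in Section \ref{sec:SYZ}, and Theorem \ref{thm:TMS} in Section \ref{sec:TMS}.

\section{Moduli spaces with deformed residue}\label{sec:family}

\subsection{Moduli spaces}
Put $\sK=\omega_\Sigma(x)$. Let $(G,P)$ be either pair, and let $N\in\{2n,2n+1\}$ be the dimension of the standard representation. Write $\gp\supset\gn$ for the Lie algebra of $P$ and its nilradical. The number
\[
r=(g-1)\dim G+\dim G/P
\]
is the same in both types.

A \emph{parabolic Higgs bundle} is a $G$-bundle, viewed as a vector bundle $E$ of rank $N$ with a form, together with a self-dual flag of type $P$ in $E_x$ and a skew-adjoint map $\theta\colon E\to E\otimes\sK$ with residue in $\gp$. Fix rational weights $\frac12>w_1>\dots>w_k>0$. The graded pieces of the flag, starting from the smallest subspace, receive the weights $w_1,\dots,w_k,0,-w_k,\dots,-w_1$. An object is stable (semistable) if every nonzero $\theta$-invariant isotropic subbundle has negative (nonpositive) parabolic degree.

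We use the following standard foundations. See \cite{Yok93,Fal93,KSZ24}, and also \cite{BKV19,Roy26}.

\begin{theorem}\label{thm:moduli}
Semistable parabolic Higgs bundles have a quasi-projective moduli space, whose points are the polystable objects. The characteristic polynomial map is proper. Moreover, a semistable object over the fraction field of a discrete valuation ring, with integral characteristic polynomial, extends to a semistable family after a finite extension.
\end{theorem}

Let $\zeta\in\C^k$ act by $\zeta_i$ on the graded piece $\mathrm{gr}_i$ belonging to $\GL_{p_i}$, by $-\zeta_i$ on its dual, and by $0$ on the middle piece. This identifies the centers of both Levi subalgebras with $\C^k$. Let $\bM\to\C^k$ be the moduli space whose fiber $\bM_\zeta$ consists of the semistable objects with residue in $\zeta+\gn$. We write $\bM_B$ or $\bM_C$ when the type matters. Thus $\Higgs_P$ is the stable locus of $\bM_0$.

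Call $\zeta$ \emph{regular} if $0,\pm\zeta_1,\dots,\pm\zeta_k$ are distinct. Then $\zeta+\gn$ is the $P$-orbit of $\zeta$. So the residue is semisimple, and its eigenspaces determine the flag.

Let $\gn_E\subset\gp_E\subset\ad E$ be the sheaves of sections whose value at $x$ lies in $\gn$, respectively $\gp$. Deformations with $\zeta$ fixed are governed by the complex
\[
\sC=\bigl[\gp_E\xrightarrow{\ \ad\theta\ }\gn_E\otimes\sK\bigr]
\]
in degrees $0$ and $1$. The trace form of the standard representation gives $\gn_E\otimes\sK=\gp_E^\vee\otimes\omega_\Sigma$, so $\sC$ is self-dual. For a stable object $\mathbb H^0(\sC)=0$, hence $\mathbb H^2(\sC)=0$. The stack of stable objects is therefore smooth over $\C^k$ of relative dimension $2r$. Serre duality on $\mathbb H^1(\sC)$ gives its relative symplectic form $\varpi$ \cite{BR94}. Put $\Omega=\varpi^r/r!$.

\subsection{The common Hitchin base}
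The characteristic polynomial $\chi$ of $\theta$ is $f$ in type C and $\lambda f$ in type B, where
\[
f=\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n},\qquad a_{2i}\in H^0(\sK^{2i}).
\]
Fix a local parameter $t$ at $x$, trivialize $\sK$ by $dt/t$, and expand $f=\sum_{j\ge0}t^jb_j(\lambda)$. Writing $m_+=\max(m,0)$, put
\begin{equation}\label{eq:phi}
\varphi_j=\lambda^{2\lceil (q-j)_+/2\rceil}\prod_{i}(\lambda^2-\zeta_i^2)^{(p_i-j)_+}.
\end{equation}
Its degree is $2n-e_j$, where $e_j=2\sum_i\min(p_i,j)+2\lfloor\min(q,j)/2\rfloor$.

\begin{definition}
Let $\bA$ be the space of pairs $a=(\zeta,f)$ such that $\varphi_j$ divides $b_j$ for all $j$. Let $\bA_\zeta$ be its fiber over $\zeta$, and put $\bH=\bA_0$. The \emph{spectral curve} $\Sigma_a$ is the curve $f=0$ in the total space of $\sK$. It has the involution $\sigma(\lambda)=-\lambda$.
\end{definition}

For regular $\zeta$ the conditions say that $\Sigma_a$ has multiplicity at least $p_i$ at the points $(t,\lambda)=(0,\pm\zeta_i)$, and at least $q$ at $(0,0)$.

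Let $\sV_\zeta\subset\bigoplus_{i=1}^n\sK^{2i}$ be the sheaf of even polynomials of degree less than $2n$ satisfying the same divisibility conditions. Then
\[
\sV_0=\bigoplus_i\sK^{2i}(-\eta_ix),\qquad \eta_i=\min\{j:e_j\ge2i\}.
\]
The formula for $e_j$ shows that $\eta_i\le2i$, with strict inequality if $k\ge1$, and that $\eta_n=\max(p_1,\dots,p_k,q)$.

\begin{lemma}\label{lem:base}
The map $\bA\to\C^k$ is a bundle of affine spaces of dimension $r$, modeled on the spaces $H^0(\sV_\zeta)$. In both types, the characteristic polynomial defines a proper map $h\colon\bM\to\bA$.
\end{lemma}

\begin{proof}
Each summand of $\sV_0$ has degree greater than $2g-2$, so $H^1(\sV_0)=0$. Rescaling $\lambda$ gives $\sV_{c\zeta}\cong\sV_\zeta$ for $c\neq0$. By semicontinuity, $H^1(\sV_\zeta)=0$ for all $\zeta$. Hence the affine-linear equations defining $\bA_\zeta$ are independent. Their number is
\[
\sum_j\tfrac12\deg\varphi_j=\sum_i\tfrac12p_i(p_i+1)+\tfrac q2\bigl(\tfrac q2+1\bigr).
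\]
This is the dimension of a Borel subgroup of the Levi subgroup, namely $n(n+1)-\dim G/P$. Since $\sum_ih^0(\sK^{2i})=(g-1)\dim G+n(n+1)$, we get $\dim\bA_\zeta=r$.

It remains to check the divisibility conditions for $\theta\in\zeta+\gn+t\mathfrak g[[t]]$. They are closed conditions, so we may assume $\zeta$ regular. A determinant vanishes at a point to order at least the corank of the matrix there. The matrix $\lambda-\theta(t)$ has corank $p_i$ at $(0,\pm\zeta_i)$. At $(0,0)$ it has corank $q$ in type C and $q+1$ in type B. In both cases $f$ has the required multiplicities. Properness follows from Theorem \ref{thm:moduli}.
\end{proof}

Let $\bA'\subset\bA$ be the set of points over which every semistable object, in either type, is stable and has only central automorphisms. It is open because $h$ is proper. Over $\bA'$, the space $\bM$ is smooth over $\C^k$.

\begin{lemma}\label{lem:stable}
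If $\Sigma_a$ is integral and $a_{2n}$ has a simple zero outside $x$, then $a\in\bA'$. A general $a\in\bA$ has these two properties. Moreover $\bA'\cap\bH\neq\emptyset$.
\end{lemma}

\begin{proof}
The only proper nonzero invariant subbundles are $\ker\theta$ and its orthogonal, in type B. Neither is isotropic, so all objects over $a$ are stable. An automorphism is generically a polynomial in $\theta$, and its eigenvalues are constant. In type C it is therefore $\pm1$. In type B it is $1$ on $\ker\theta$ and $\pm1$ on the orthogonal. The sign $-1$ would split off $\ker\theta$ and make $a_{2n}$ locally the square of a Pfaffian, which is excluded.

The two properties are open. Unless $g=n=1$, the bundle $\sK^{2n}(-\eta_nx)$ has degree at least $2g$, so a general section $a_{2n}$ has a simple zero outside $x$. Then $\lambda^{2n}+a_{2n}$ lies in $\bH$ and is irreducible by Eisenstein's criterion. This proves the remaining claims in these cases.

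Let $g=n=1$. The same argument with a general $a_2\in H^0(\sK^2)$ proves the second claim. Isotropic subbundles have parabolic degree in $\pm w_1+\mathbb Z$, so semistable objects are stable. Over $\bH\setminus\{0\}$, the eigenvalues of $\theta$ are distinct holomorphic $1$-forms. A noncentral automorphism would split off the sum $L\oplus L^\vee$ of the two isotropic eigenlines, compatibly with the flag. This contradicts stability.
\end{proof}

\subsection{The differential of the Hitchin map}
Let $a=(\zeta,f)\in\bA'$ have integral spectral curve, with normalization $\pi\colon S\to\Sigma$. Let $\sO^-$ be the anti-invariant part of $\pi_*\sO_S$ under $\sigma$. Put $\gj=\sV_\zeta^\vee\otimes\omega_\Sigma$, so that $T_a^*\bA_\zeta=H^1(\gj)$.

For an object over $a$, let $\gc\subset\gp_E$ be the kernel of $\ad\theta$. A section of $\gc$ is generically an odd polynomial in $\theta$. It is integral over $\sO_\Sigma$, being an endomorphism of $E$. Thus $\gc\subset\sO^-$ in both types. The hypercohomology spectral sequence gives an injection $H^1(\gc)\hookrightarrow\mathbb H^1(\sC)$.

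\begin{proposition}\label{prop:diff}
There is an embedding $\gj\subset\sO^-$, depending on $a$ but not on the type, with the following properties.
\begin{enumerate}
\item For every object over $a$ we have $\gj\subset\gc\subset\sO^-$. The Hamiltonian vector of $\xi\in T_a^*\bA_\zeta$ is the image of $\xi$ under $H^1(\gj)\to H^1(\gc)\hookrightarrow\mathbb H^1(\sC)$.
\item If $g(S)-g(S/\sigma)=r$, then both Hitchin maps are smooth along their fibers over $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the local statement in the proof of Lemma \ref{lem:base}, the derivative of $\theta\mapsto f$ is a map of sheaves $\gn_E\otimes\sK\to\sV_\zeta$. It kills the image of $\ad\theta$. So it defines a map of complexes $\sC\to\sV_\zeta[-1]$, which induces $dh$ on $\mathbb H^1$. The dual map $\gj\to\sC$ factors through $\gc$. On $\mathbb H^1$ it induces the transpose of $dh$ with respect to $\varpi$, which sends $\xi$ to its Hamiltonian vector.

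In both types, the derivative of $a_{2i}$ in the direction $Z$ is
\[
-\Tr\bigl(Z\,(\theta^{2i-1}+a_2\theta^{2i-3}+\dots+a_{2i-2}\theta)\bigr).
\]
Up to a universal sign, the composite $\gj\to\gc\subset\sO^-$ is therefore given away from $x$ by
\[
(\xi_i)\longmapsto\sum_i\xi_i\,(\lambda^{2i-1}+a_2\lambda^{2i-3}+\dots+a_{2i-2}\lambda).
\]
This map is generically bijective and depends only on $a$. This proves (1).

The Euler characteristics of $\gj$ and $\sO^-$ are $-r$ and $g(S/\sigma)-g(S)$. If they agree, then $\gj=\gc=\sO^-$. The transpose of $dh$ is then injective, so $\bM_\zeta\to\bA_\zeta$ is smooth over $a$. As $\bM$ and $\bA$ are smooth over $\C^k$, so is $h$.
\end{proof}

\section{Generic Hitchin fibers}\label{sec:generic}

In this section $a$ is the generic point of $\bA$, and we work over its function field $\K$. In particular $\zeta$ is regular and $\zeta_i\in\K$. By Lemma \ref{lem:stable}, $\Sigma_a$ is geometrically integral and every object over $a$ is stable. The fibers $\bM_{B,a}$ and $\bM_{C,a}$ are smooth, by generic smoothness.

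\subsection{The spectral curve}
Blow up the points $(0,s)$ of $\Sigma_a$ lying over $x$, using the charts $\lambda=s+t\mu$. Let $S$ be the strict transform of $\Sigma_a$. The multiplicity of $\Sigma_a$ at $(0,s)$ equals that of $s$ as a root of $b_0=\varphi_0$. Hence these charts contain all points of $S$ over $x$.

\begin{lemma}\label{lem:curve}
The curve $S$ is smooth. The involution $\sigma$ has fixed points on $S$, none of them lies over $x$, and $\pi\colon S\to\Sigma$ has ramification index two at each.
\end{lemma}

\begin{proof}
It suffices to treat a general complex point of $\bA$. For regular $\zeta$, view $\bA_\zeta$ as a linear system on the blown-up surface, with the strict transform of the fiber over $x$ removed. We may add to $a_{2n}$ any section of $\sK^{2n}(-\eta_nx)$. This bundle has no base point outside $x$, so the linear system has none outside the exceptional curves.

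Consider the exceptional curve over a point of multiplicity $m\in\{p_i,q\}$. If $m=1$, then $S$ is \'etale over $\Sigma$ there. Let $m\ge2$. Then $e_m\ge m$, and $e_m\ge m+2$ if $k\ge1$. So $\sK^{e_m}(-mx)$ has degree at least $2g$, and some $c\in H^0(\sK^{e_m})$ vanishes to order exactly $m$ at $x$. Extend $\varphi_m$ to a global polynomial $\Phi_m$, by replacing each $\zeta_i^2$ in \eqref{eq:phi} with a section of $\sK^2$ having that value at $x$. Then $c\Phi_m\in H^0(\sV_\zeta)$, and near our point it is $t^m$ times a unit. So there is no base point on this exceptional curve.

By Bertini's theorem, $S$ is smooth. If $q>0$, it also avoids the point $\mu=0$ over $(0,0)$, which is the only possible fixed point over $x$. The fixed points thus correspond to the zeros of $a_{2n}$ outside $x$, which exist by Lemma \ref{lem:stable}. Finally $a_{2n-2}\neq0$, with the convention $a_0=1$. Moving $a_{2n}$ alone shows that these two sections have no common zero outside $x$. This gives the ramification index.
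\end{proof}

Let $\rho\colon S\to T=S/\sigma$ be the quotient map.

\subsection{A rational point}

\begin{lemma}\label{lem:point}
In each type there is a parabolic Higgs bundle $E_0$ over $a$ defined over $\K$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\bigoplus_{j<N}\sK^{-j}\lambda^j$ be the algebra of functions on the curve $\chi=0$, and let $\theta$ be multiplication by $\lambda$. The coefficient of $\lambda^{N-1}$ in $u\,\sigma(v)$ equals $\Tr(u\,\sigma(v)/\chi'(\lambda))$. It is a perfect pairing with values in $\sK^{1-N}$, for which $\theta$ is skew-adjoint. It is symmetric for odd $N$ and alternating for even $N$.

Fix a square root $\kappa$ of $\omega_\Sigma$. On $\kappa^{N-1}\otimes\mathcal R$ the pairing takes values in $\sO((1-N)x)\subset\sO$. This defines $E_0$ outside $x$. It remains to choose a lattice at $x$.

Over $\K[[t]]$, factor $\chi=\prod_s\chi_s$ with $\chi_s\equiv(\lambda-s)^{m_s}$ modulo $t$. Here $m_{\pm\zeta_i}=p_i$ and $m_0=N-2\sum p_i$. The multiplicity conditions say that $g_s(\mu)=t^{-m_s}\chi_s(s+t\mu)$ is a monic polynomial over $\K[[t]]$. The ring $R_s=\K[[t]][\mu]/(g_s)$ is self-dual for $\Tr(uv/g_s'(\mu))$. In this ring, $\chi'(\lambda)$ is a unit times $t^{m_s-1}g_s'(\mu)$. So our pairing between $R_s$ and $R_{-s}$ is $t^{N-m_s}$ times a perfect one, and the lattice
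\[
t^{-\sum p_i}R_0\ \oplus\ \bigoplus_i\bigl(R_{\zeta_i}\oplus t^{\,p_i-N}R_{-\zeta_i}\bigr)
\]
is self-dual. On $R_s/tR_s$ the element $\lambda$ acts by $s$. Hence the residue is conjugate to $\zeta$, and it determines the flag. In type B, tensoring with the determinant turns this $\mathrm O_{2n+1}$-bundle into an $\SO_{2n+1}$-bundle.
\end{proof}

\subsection{Fibers of types B and C}
Regard $\sO_S^\times$ and $\sO_T^\times$ as \'etale sheaves on $\Sigma$, and put
\[
J_C=\ker(\Nm\colon\sO_S^\times\to\sO_T^\times),\qquad J_B=\sO_S^\times/\sO_T^\times.
\]
The map $u\mapsto u/\sigma(u)$ embeds $J_B$ in $J_C$. It is an isomorphism away from the fixed points of $\sigma$, and it identifies both Lie algebras with $\sO^-$.

\begin{proposition}\label{prop:fibers}
In type $\bullet\in\{B,C\}$, all objects over $a$ are \'etale locally isomorphic, and their sheaf of automorphisms is $J_\bullet$. Twisting $E_0$ gives isomorphisms over $\K$
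\[
\bM_{C,a}\cong\ker(\Nm\colon\Jac S\to\Jac T),\qquad
\bM_{B,a}\cong\Pic S/\rho^*\Pic T.
\]
\end{proposition}

\begin{proof}
Work over the strict henselization $O$ of $\Sigma_{\overline\K}$ at a closed point. Decompose $E$ according to the eigenvalues of $\theta$ at that point. At $x$ the residue is semisimple, so $\mu=(\theta-s)/t$ acts on the summand belonging to $s$, and we decompose again using $\mu$. The flag imposes no further condition. We obtain summands of three kinds.

A pair of distinct points $y,\sigma(y)$ of $S$ gives two dual isotropic summands. The first is a torsion-free module of rank one over the discrete valuation ring $\sO_{S,y}$, hence free. So this pair is unique up to isomorphism, and its automorphism group is $\sO_{S,y}^\times$.

A fixed point $y$ gives a nondegenerate summand, which by Lemma \ref{lem:curve} has rank two in type C and three in type B. On it, $\theta$ is given by an element of $\mathfrak{sl}_2(O)\cong\mathfrak{so}_3(O)$ whose determinant is a uniformizer. This element has a cyclic vector, so it is $\GL_2(O)$-conjugate to a companion matrix. It is even $\SL_2(O)$-conjugate to it, since units are squares. Its centralizer in $\GL_2(O)$ is $\sO_{S,y}^\times$. Its centralizer is therefore $\ker\Nm$ in $\SL_2(O)$, and $\sO_{S,y}^\times/O^\times$ in $\PGL_2(O)=\SO_3(O)$. In the latter case $u$ acts on an isotropic eigenline by $u/\sigma(u)$.

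In type B, if there is no fixed point in the fiber, there remains the nondegenerate line $\ker\theta$. An automorphism of determinant one acts trivially on it.

Orientations play no role, as $\mathrm O_{2n+1}=\SO_{2n+1}\times\{\pm1\}$. This proves the first claim. The objects over $\overline\K$ are thus classified by $H^1(\Sigma_{\overline\K},J_\bullet)$. Since $\Nm$ is surjective on \'etale sheaves and $H^2(T_{\overline\K},\mathbb G_m)=0$, these are the two groups in the statement. Twisting $E_0$ works in families and over $\K$. It gives bijective morphisms of smooth varieties in characteristic zero, and these are isomorphisms.
\end{proof}

\subsection{Duality}\label{ss:duality}
As $\rho$ is ramified, $\Prym_C=\ker(\Nm\colon\Jac S\to\Jac T)$ is connected \cite{Mum74}. Dualizing its defining sequence gives
\begin{equation}\label{eq:dual}
\Prym_B:=\Jac S/\rho^*\Jac T=\Prym_C^\vee.
\end{equation}
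The fiber $\bM_{B,a}$ has two components, according to the parity of the degree:
\begin{equation}\label{eq:components}
\bM_{B,a}^+=\Prym_B,\qquad\bM_{B,a}^-=\Pic^1S/\rho^*\Jac T.
\end{equation}
The divisor of $S$ over $(0,\zeta_i)$ is defined over $\K$ and has degree $p_i$. So if some $p_i$ is odd, $\bM_{B,a}^-$ has a $\K$-point too.

Let $\alpha$ be a $\mu_2$-gerbe on a torsor $M$ under an abelian scheme, trivial on geometric fibers. Its fiberwise trivializations form a torsor under $\Pic^0(M)[2]$. The induced $\Pic^0(M)$-torsor is $\Split'(M,\alpha)$ \cite[Definition 6.4]{GWZ20a}. Equivalently, it parametrizes the line bundles on the fibers of the gerbe on which $\mu_2$ acts nontrivially and whose square lies in $\Pic^0(M)$.

\begin{lemma}\label{lem:split}
The gerbe $\alpha_C$ is geometrically trivial on $\bM_{C,a}$, and $\Split'(\bM_{C,a},\alpha_C)\cong\bM_{B,a}^-$ as $\Prym_B$-torsors.
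\end{lemma}

\begin{proof}
The gerbe $\alpha_C$ is the moduli stack itself. By Proposition \ref{prop:fibers}, this is the stack of line bundles $L$ on $S$ with a trivialization of $\Nm L$. A line bundle $\mathcal N=\sO(\sum m_yy)$ on $S$ defines a line bundle on this stack, by the Deligne pairing $L\mapsto\langle L,\mathcal N\rangle=\bigotimes_yL_y^{m_y}$. The automorphism $-1$ acts on it by $(-1)^{\deg\mathcal N}$.

In degree zero this construction is the map $\Jac S\to\Prym_C^\vee$ inducing \eqref{eq:dual}. If $y$ is fixed by $\sigma$, then $L_y^2=(\Nm L)_{\rho(y)}$ is trivialized, so $L_y$ trivializes the gerbe. In degree one we therefore get an equivariant map from $\Pic^1S/\rho^*\Jac T$ to $\Split'$, defined over $\K$. A map of torsors is an isomorphism.
\end{proof}

\section{SYZ mirror symmetry}\label{sec:SYZ}

Let $\bU\subset\bA'$ be the open set over which both Hitchin maps are smooth, and put $\bH^\circ=\bU\cap\bH$.

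\subsection{The Kazhdan--Lusztig locus}\label{ss:KL}
Let $[d_1,\dots,d_\ell]$ be the partition of the Richardson orbit $\mathbf O_C$ of $P_C$. We need only the following among the conditions imposed in \cite{WWW24} on a point $a\in\bH^{\KL}$.
\begin{itemize}
\item[(a)] The curve $\Sigma_a$ is smooth away from $x$.
\item[(b)] Over $\C[[t]]$, $f$ is a product of Eisenstein polynomials $f_j$ of degrees $d_j$. For $i\neq j$, the resultant of $f_i$ and $f_j$ has order $\min(d_i,d_j)$.
\end{itemize}

\begin{proposition}\label{prop:KL}
The set $\bH^\circ$ is nonempty. It contains every $a\in\bH$ satisfying \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stable} and generic smoothness, $\bM_0\to\bH$ is smooth over a nonempty open subset of $\bA'\cap\bH$. This subset lies in $\bU$, because $\bM$ and $\bA$ are smooth over $\C^k$ there.

Now assume (a) and (b). Suppose that $\Sigma_a$ is a union of two curves, of degrees $m'$ and $m''$ over $\Sigma$. Their intersection number is $m'm''(2g-1)$. They meet only over $x$, so this number is also a sum of terms $\min(d_i,d_j)\le d_id_j$, with $\sum d_id_j=m'm''$. This forces $g=1$ and all $d_j=1$, that is, $k=0$, which we excluded. So $\Sigma_a$ is integral. The section $a_{2n}$ has $2n(2g-1)-\ell>0$ zeros outside $x$, and they are simple by (a). Hence $a\in\bA'$.

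Let $S$ be the normalization of $\Sigma_a$. The branches over $x$ are smooth, so the $\delta$-invariant is $\delta=\sum_{i<j}\min(d_i,d_j)$, and
\[
g(S)-1=4n^2(g-1)+2n^2-n-\delta.
\]
The branch $f_j=0$ is preserved by $\sigma$ exactly when $d_j$ is even. Indeed, a preserved branch has an even equation, since $f_j(0)\neq0$. Conversely, let $d_j$ be even. Then $t\lambda$ divides $f_j(\lambda)-f_j(-\lambda)$, so the resultant of these two factors of $f$ has order greater than $d_j$. By (b) they coincide.

Thus $\sigma$ has $2n(2g-1)-\ell_{\mathrm{odd}}$ fixed points on $S$, where $\ell_{\mathrm{odd}}$ is the number of odd parts. The Riemann--Hurwitz formula gives
\begin{align*}
2\bigl(g(S)-g(S/\sigma)\bigr)&=g(S)-1+n(2g-1)-\tfrac12\ell_{\mathrm{odd}}\\
&=2(g-1)\dim G+\bigl(2n^2-\delta-\tfrac12\ell_{\mathrm{odd}}\bigr).
\end{align*}
By \cite[Corollary 6.1.4]{CM93},
\[
\dim\mathbf O_C=2n^2+n-\tfrac12\sum_{i,j}\min(d_i,d_j)-\tfrac12\ell_{\mathrm{odd}},
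\]
which is the last bracket. Since $\dim\mathbf O_C=2\dim G/P$, we get $g(S)-g(S/\sigma)=r$. Proposition \ref{prop:diff}(2) now applies.
\end{proof}

In particular, both proper maps $\bM_0\to\bH$ are surjective, so $\bH$ is the usual Hitchin base.

\subsection{Proof of Theorem \ref{thm:SYZ}}
We use two classical facts.
\begin{itemize}
\item[(i)] A smooth projective morphism with a section, over a connected noetherian base, is an abelian scheme if one geometric fiber is an abelian variety \cite[Theorem 6.14]{MFK94}.
\item[(ii)] A rational $\bU$-map from a smooth variety over $\bU$ to an abelian $\bU$-scheme is defined everywhere \cite[\S8.4, Corollary 6]{BLR90}. This is \'etale local on $\bU$, so the target may also be a torsor under an abelian scheme.
\end{itemize}

Both Hitchin maps are smooth and projective over the smooth irreducible variety $\bU$. By Proposition \ref{prop:fibers} and \eqref{eq:components}, $\bM_C|_\bU$ is connected and $\bM_B|_\bU$ has two components $\bM_B^\pm$. Apply (i) to \'etale local sections. It shows that each of these three families is a torsor under an abelian scheme, namely its relative Albanese.

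By (ii), the points $E_0$ extend to sections of $\bM_C|_\bU$ and $\bM_B^+$. If some $p_i$ is odd, $\bM_B^-$ has a section too. Applying (ii) to a map and its inverse, we see that isomorphisms of generic fibers extend over $\bU$. Compatibility with group laws and actions persists by density. In particular \eqref{eq:dual} extends to a duality of abelian schemes, still denoted $\Prym_B$ and $\Prym_C$. This proves (1).

The class of $\alpha_C$ in the local system $R^2h_*\mu_2$ vanishes at the generic point, hence everywhere. So $\Split'(\bM_C|_\bU,\alpha_C)$ is a $\Prym_B$-torsor, and the isomorphism of Lemma \ref{lem:split} extends. This proves (2). Finally $\alpha_B$ is trivial, so
\[
\Split'(\bM_B^\pm,\alpha_B)=\Prym_B^\vee=\Prym_C\cong\bM_C|_\bU,
\]
which is (3). All three statements thus hold over $\bU$. Restrict them to $\bH^\circ$ and use Proposition \ref{prop:KL}.\qed

\section{Topological mirror symmetry}\label{sec:TMS}

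\subsection{Gauge forms}
The inclusion $J_B\subset J_C$ induces the isogeny $L\mapsto L\otimes\sigma^*L^{-1}$ from $\Prym_B$ to $\Prym_C$ over $\K$. By (ii) it extends to an isogeny over $\bU$. Using the sections, we regard it as an \'etale map $\psi\colon\bM_B^+\to\bM_C|_\bU$. If some $p_i$ is odd, we get $\psi\colon\bM_B^-\to\bM_C|_\bU$ in the same way.

\begin{lemma}\label{lem:forms}
We have $\psi^*\Omega_C=\Omega_B$.
\end{lemma}

\begin{proof}
It suffices to check this identity of relative forms over the generic point of $\bU$. There the tangent spaces to the fibers are $H^1(\gc)=H^1(\sO^-)$ on both sides, and $d\psi$ is the identity. Let $z_1,\dots,z_r$ be local coordinates on the fibers of $\bA\to\C^k$. By Proposition \ref{prop:diff}(1), their Hamiltonian vector fields are tangent to the Hitchin fibers, and $\psi$ matches them. Contracting $\Omega$ with these $r$ fields gives $\pm dz_1\wedge\dots\wedge dz_r$, with a universal sign. This determines $\Omega$.
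\end{proof}

\subsection{Singularities of the moduli spaces}
From now on $\zeta=0$.

\begin{proposition}\label{prop:CY}
Every component of $\Higgs_P$ dominates $\bH$. So $\Higgs_{P_C}$ has one component and $\Higgs_{P_B}$ has two. On each $X\in\{X_C,X_B^+,X_B^-\}$ the form $\Omega$ generates the canonical sheaf, and $X$ has canonical singularities.
\end{proposition}

\begin{proof}
A family of strongly parabolic Higgs bundles over a smooth base carries the Liouville form $\vartheta$. It is obtained by pairing $\theta\in H^0(\gn_E\otimes\sK)$ with the Kodaira--Spencer class in $H^1(\gp_E)$. On the stable locus $d\vartheta=\pm\varpi$ \cite{BR94}.

Let $X$ be the normalized closure of a component of $\Higgs_P$, and let $Y\to X$ be a resolution. Let $D\subset Y$ be a prime divisor. By Theorem \ref{thm:moduli}, the generic object extends to a family near a divisor over $D$ in some finite cover of $Y$. So $\vartheta$ becomes regular there. In characteristic zero a form with a pole keeps a pole on a finite cover. Hence $\vartheta$, and with it $\Omega$, is regular on $Y$.

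A regular $1$-form on a smooth projective variety is closed. So $\varpi$ vanishes on a general fiber of the proper map from $Y$ to its image in $\bH$. These fibers therefore have dimension at most $r$, and $Y$ dominates $\bH$. The number of components now follows from Section \ref{sec:SYZ}.

The stable locus is locally a quotient of a symplectic manifold by a finite group preserving the form. Thus $\Omega$ generates its canonical sheaf. It remains to show that the strictly semistable points form a set of dimension at most $2r-2$.

Such a point is an orthogonal sum $E'\oplus\bigoplus_{j=1}^s(V_j\oplus V_j^\vee)$, with $s\ge1$ and with $E'$ and the $V_j$ stable. It comes from a stable object for a Levi subgroup $L'$ whose connected center $Z$ has dimension $s$. The flag lies in a component $L'/P'$ of $(G/P)^Z$, say of codimension $c$ in $G/P$. For the complex $\sC$ of $L'$, both $\mathbb H^0$ and $\mathbb H^2$ have dimension $s$. So these objects depend on at most
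\[
2\bigl((g-1)\dim L'+\dim L'/P'+s\bigr)=2r-2\bigl((g-1)\dim G/L'+c-s\bigr)
\]
parameters. If $g\ge2$ we are done, as $\dim G/L'\ge2s$. If $g=n=1$ there are no such points, as we saw in Lemma \ref{lem:stable}.

Let $g=1$ and $n\ge2$, and let $m\ge1$ be the dimension of the first step of the flag. Up to scalars, the roots of $\gn$ include $\varepsilon_i$ for $i\le m$, $\varepsilon_i+\varepsilon_j$ for $i<j\le m$, and $\varepsilon_i\pm\varepsilon_j$ for $i\le m<j$. These span $\mathbb Q^n$ even after any one of them is removed. So every nonzero cocharacter of $Z$ pairs nontrivially with at least two of the $c$ normal weights. This forces $c\ge s+1$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TMS}}
For each $X$, choose a resolution $Y\to X$ which is an isomorphism over $\bH^\circ$ and on which $\operatorname{div}\Omega=\sum\nu_iD_i$ has simple normal crossings. Here $\nu_i\ge0$. Let $D_I^\circ$ be the set of points lying on exactly the divisors $D_i$ with $i\in I$. By definition \cite{Bat98},
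\begin{equation}\label{eq:Est}
\Est(X;u,v)=\sum_IE(D_I^\circ;u,v)\prod_{i\in I}\frac{uv-1}{(uv)^{\nu_i+1}-1}.
\end{equation}
We use two general results.
\begin{itemize}
\item[(iii)] Let $\psi\colon A\to A^\vee$ be an isogeny of degree prime to $p$ between dual abelian varieties over a $p$-adic field $F$. For an invariant top form $\tau$ on $A^\vee$, we have $\int_{A(F)}|\psi^*\tau|=\int_{A^\vee(F)}|\tau|$ \cite[Proposition 2.2]{GWZ20b}.
\item[(iv)] Let $R\subset\C$ be a finitely generated ring. Suppose that two separated $R$-schemes of finite type have equally many points along every homomorphism from $R$ to a finite field. Then their complex fibers have the same $E$-polynomial \cite{Kat08}.
\end{itemize}

Let $Y_C$ resolve $X_C$. Let $Y_B$ resolve $X_B^+$, or either of $X_B^\pm$ if some $p_i$ is odd. Both are proper over $\bH\cong\mathbb A^r$. Over $\bH^\circ$ they are dual abelian schemes, related by an isogeny $\psi$ with $\psi^*\Omega_C=\Omega_B$. Spread out all these data over a finitely generated subring $R\subset\C$, smooth over $\mathbb Z$, in which $\deg\psi$ is invertible. We may assume that each $Y$ is smooth over $R$ and that $\operatorname{div}\Omega=\sum\nu_iD_i$ has relative normal crossings.

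A homomorphism $R\to\mathbb F_Q$ lifts to the ring of Witt vectors $W=W(\mathbb F_Q)$. Let $F$ be its fraction field. Integrating a monomial over each residue polydisc gives
\begin{equation}\label{eq:volume}
\int_{Y(W)}|\Omega|=Q^{-2r}\sum_I\#D_I^\circ(\mathbb F_Q)\prod_{i\in I}\frac{Q-1}{Q^{\nu_i+1}-1}.
\end{equation}

Over $\bH^\circ$, write $\Omega=dz_1\wedge\dots\wedge dz_r\wedge\tau$, where the $z_i$ are linear coordinates on $\bH$ and $\tau$ is a relative top form. Then $\psi^*\tau_C=\tau_B$. By properness, every $F$-point of $Y$ over $\bH(W)$ lies in $Y(W)$. Proper closed subvarieties have measure zero, so Fubini's theorem gives
\[
\int_{Y(W)}|\Omega|=\int_{a\in\bH(W)\cap\bH^\circ(F)}\Bigl(\int_{Y_a(F)}|\tau|\Bigr)\,|dz_1\cdots dz_r|.
\]
By (iii), the inner integrals agree for $Y_B$ and $Y_C$. Hence so do the sums in \eqref{eq:volume}.

Multiply both sums by $\prod_i\#\mathbb P^{\nu_i}(\mathbb F_Q)$, the product being over the divisors of both resolutions. Each sum becomes the point count of an $R$-scheme, namely a disjoint union of products of strata $D_I^\circ$ with projective spaces. By (iv), these two schemes have the same $E$-polynomial. Dividing by $\prod_iE(\mathbb P^{\nu_i})$ and using \eqref{eq:Est} gives the asserted equalities of stringy $E$-functions.

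It remains to treat the gerbe when $p_i$ is odd. The automorphism $-1$ acts by $-1$ on the line bundle $\det\mathrm{gr}_i$ on the moduli stack. So $\alpha_C$ has trivial Brauer class. The twisted orbifold $E$-polynomial is defined using a double cover of the inertia stack \cite[\S2]{GWZ20a}. Its fiber over an automorphism modulo $\pm1$ consists of the two lifts $\pm\gamma$. The function $\det(\gamma|_{\mathrm{gr}_i})$ takes values in roots of unity, so it is locally constant, and it distinguishes the two lifts. The cover is therefore trivial, and the twist has no effect.\qed

\end{document}
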